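\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\Dl}{\mathrm{Def}_{\mathrm{lin}}}
\newcommand{\Da}{\mathrm{Def}_{\mathrm{ab}}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\mmod}{\mathsf{mod}}
\newcommand{\Qmod}{\mathsf{Qmod}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
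\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lra}{\longrightarrow}

\title{Deforming a geometric helix by lifting flat objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Grothendieck category with a $\Z$-generating geometric helix, De Deken and Lowen proved that the category, the $\Z$-algebra of the helix and the matrix algebra of a thread have the same deformations. We give a short proof in the same generality. Both comparisons follow from one statement about lifting flat objects. For the comparison with a thread, we apply this statement to modules over parts of the $\Z$-algebra, once on each side, so that no obstruction theory for complexes is needed.
\end{abstract}

\maketitle

\section{Introduction}

A non-commutative projective variety can often be described in three ways: by an abelian category of ``sheaves'', by a homogeneous coordinate ring or $\Z$-algebra, and by the endomorphism algebra of an exceptional collection. The work on planes and quadrics in \cite{ATV, BP, VdB1} moves between these descriptions. Since Lowen and Van den Bergh defined deformations of abelian categories \cite{LV}, one can ask whether the three descriptions have the same deformations.

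De Deken and Lowen answered this question in \cite{DL}. Let $(E_n)_{n\in\Z}$ be a $\Z$-generating sequence of flat objects in a $k$-linear Grothendieck category $\cC$, with $\Z$-algebra $\fa$. If $\Ext^{1,2}_{\cC}(E_m, X\otimes_k E_n)=0$ for $m\le n$ and all finitely presented $k$-modules $X$, they obtain an equivalence
$$\Dl(\fa)\lra\Da(\cC):\ \fb\longmapsto\Qmod(\fb).$$
If the sequence is a geometric helix, then it lifts to one in every deformation of $\cC$, and restriction to a thread $T$ is a second equivalence
$$\Dl(\fa)\lra\Dl(\fa_T):\ \fb\longmapsto\fb_T.$$
These are Theorems 4.5 and 5.15 in the arXiv version of \cite{DL}. The first is deduced there from \cite[Theorem 8.14]{LV}. For the second, the helix is moved to the derived category of $\fa_T$, where its members become complexes. These are lifted with the obstruction theory of \cite{Lo}, and a calculus of derived functors on pro-objects is developed to compare mutations. The first equivalence is then used to see that the construction inverts restriction.

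In this paper we prove both theorems without these tools. The point is that the part of $\fa$ on one side of a subcategory consists of \emph{modules} over that subcategory. For a geometric helix these modules satisfy the same $\Ext$-vanishing as the $E_n$. So the argument that lifts the $E_n$ to a deformation of $\cC$ also extends a deformation of a thread to a half-line, and a deformation of a half-line to all of $\Z$.

In \S\ref{seclift} we give this argument. We call a functor $\fa\to\cC$ \emph{rigid} if it has the relevant vanishing properties, and we show that it lifts uniquely to every deformation of $\cC$ (Proposition \ref{rigid}). The lifted objects are constructed by hand from injectives.

In \S\ref{sectails} we obtain the first equivalence (Theorem \ref{first}). The outline, which is to lift the objects and then the localization, is that of \cite{LV}; see also \cite{VdB2}, where the idea is attributed to Bondal and Polishchuk. We lift the localization by the local criterion for flatness.

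In \S\ref{sechelix} we obtain the second equivalence, independently of the first. We then check that the lifted objects form a helix, which completes the main result (Theorem \ref{main}). The step from modules to deformations is modelled on Happel's theorem that a one-point extension by an exceptional module preserves Hochschild cohomology \cite{Ha}; see \cite{HS} for linear categories and \cite{Ke} for comparison along bimodules. The only geometric input is that each $E_n$ has a finite resolution or coresolution by the thread, in the manner of Beilinson \cite{Be}. On $\mathbb{P}^2$, with the thread $(\cO,\cO(1),\cO(2))$, the first of these resolutions is the Koszul complex
$$0\lra\cO\lra\cO(1)^3\lra\cO(2)^3\lra\cO(3)\lra0.$$

We use no result of \cite{DL}. From \cite{LV} we use the definitions and two foundational facts, stated in \S\ref{conv}. The auxiliary Theorem 5.13 of \cite{DL}, on helices of arbitrary complexes of finite flat dimension, is not needed and is not reproved.

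\section{Flat objects and their lifts}\label{seclift}

After fixing conventions, we lift morphisms between flat objects, then the objects themselves, and finally whole functors. Later sections apply the resulting Proposition \ref{rigid} to a category of sheaves and to categories of modules.

\subsection{The two kinds of deformation}\label{conv}

We fix a surjection $R\to k$ of coherent commutative rings whose kernel $I$ is finitely generated and nilpotent. We write $\mmod(R)$ for the finitely presented modules.

Let $\cD$ be an $R$-linear abelian category. For $X\in\mmod(R)$, the functors $X\otimes_R-$, $\Tor^R_i(X,-)$ and $\Hom_R(X,-)$ on $\cD$ are defined by resolving $X$ by finite free modules. An object $B$ is \emph{flat} if $X\mapsto X\otimes_RB$ is exact, and $J$ is \emph{coflat} if $X\mapsto\Hom_R(X,J)$ is exact. The objects killed by $I$ form a full subcategory $\cD_k$. Its inclusion has left adjoint $k\otimes_R-$ and right adjoint $\Hom_R(k,-)$.

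A \emph{deformation} of a flat $k$-linear abelian category $\cC$ is a flat $R$-linear abelian category $\cD$ with an equivalence $\cC\cong\cD_k$, which we treat as an identification. All we need to know about flat categories is the following.
\begin{enumerate}
\item[(F1)] An abelian category with enough injectives is flat if and only if its injectives are coflat \cite[Proposition 3.4]{LV}.
\item[(F2)] A deformation of a flat Grothendieck category is again a Grothendieck category \cite[\S6.5]{LV}.
\end{enumerate}
A Grothendieck category with a set of flat generators is flat. Indeed, for $B$ flat and $J$ injective, $\cD(B,\Hom_R(X,J))=\cD(X\otimes_RB,J)$ is exact in $X$. The deformations of $\cC$ form a groupoid $\Da(\cC)$. Its morphisms are the $R$-linear equivalences whose restriction to $\cC$ is isomorphic to the identity, taken up to natural isomorphism.

A small linear category is \emph{flat} if its hom-modules are flat. A \emph{deformation} of a flat $k$-linear category $\fa$ is a flat $R$-linear category $\fb$ on the same objects, with an identification $k\otimes_R\fb=\fa$. An \emph{isomorphism of deformations} is an $R$-linear isomorphism of categories that reduces to the identity of $\fa$. These, taken up to natural isomorphism, are the morphisms of the groupoid $\Dl(\fa)$. Allowing equivalences in place of identifications, as in \cite{LV}, gives an equivalent groupoid, because isomorphisms lift modulo $I$.

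The category $\Mod(\fb)$ of right $\fb$-modules is generated by the flat objects $\fb(-,n)$. It is therefore a deformation of $\Mod(\fa)$.

\subsection{D\'evissage}

Every object $M$ of an $R$-linear abelian category has the finite filtration $(I^jM)_j$, whose factors are killed by $I$. Hence a half exact functor that vanishes on the objects killed by $I$ is zero. Likewise, a morphism of exact functors that is invertible on these objects is invertible. We refer to both facts as \emph{d\'evissage}.

\begin{lemma}\label{basic}
Let $\cD$ be an $R$-linear abelian category and $B\in\cD$.
\begin{enumerate}
\item A morphism $f$ between flat objects is invertible if $k\otimes_Rf$ is.
\item If $k\otimes_RB$ is flat over $k$ and $I\otimes_RB\to B$ is monic, then $B$ is flat.
\item If $B$ is flat, $C\in\cD_k$ and $\Ext^1_{\cD_k}(k\otimes_RB,C)=0$, then $\Ext^1_{\cD}(B,C)=0$.
\end{enumerate}
\end{lemma}

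\begin{proof}
(1) Apply d\'evissage on $\mmod(R)$ to $X\mapsto X\otimes_Rf$.

(2) We have $\Tor_1^R(k,B)=0$. So for an exact sequence $0\to X'\to k^r\to X\to0$ in $\mmod(k)$, the object $\Tor_1^R(X,B)$ is the kernel of $X'\otimes_RB\to k^r\otimes_RB$. This kernel is zero because $k\otimes_RB$ is flat. By d\'evissage, $\Tor^R_1(-,B)=0$.

(3) An extension $0\to C\to Y\to B\to0$ stays exact under $k\otimes_R-$, and then splits. A retraction $k\otimes_RY\to C$ gives a retraction $Y\to C$.
\end{proof}

\begin{lemma}\label{delta}
Let $(H^i)_{i\in\Z}$ be an $R$-linear cohomological $\delta$-functor from $\mmod(R)$ to $R$-modules. If $H^{s-1}$ and $H^{s+1}$ vanish on $\mmod(k)$, then $H^s(R)$ is flat and $k\otimes_RH^s(R)\cong H^s(k)$.
\end{lemma}

\begin{proof}
By d\'evissage $H^{s\pm1}=0$, so $H^s$ is exact. A finite presentation of $X$ gives $X\otimes_RH^s(R)\cong H^s(X)$, and both claims follow.
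\end{proof}

\subsection{Morphisms and objects}

Let $\cD$ be a deformation of a flat Grothendieck category $\cC$. A \emph{flat lift} of $E\in\cC$ is a flat object $B\in\cD$ with an isomorphism $k\otimes_RB\cong E$.

\begin{lemma}\label{homs}
Let $B,B'$ be flat lifts of $E,E'$, and suppose $\Ext^1_{\cC}(E,X\otimes_kE')=0$ for all $X\in\mmod(k)$. Then $\cD(B,B')$ is flat, and reduction induces an isomorphism $k\otimes_R\cD(B,B')\cong\cC(E,E')$.
\end{lemma}

\begin{proof}
Put $H^i(X)=\Ext^i_{\cD}(B,X\otimes_RB')$. By Lemma \ref{basic}(3), $H^1$ vanishes on $\mmod(k)$. Apply Lemma \ref{delta} with $s=0$, noting that $H^0(k)=\cC(E,E')$.
\end{proof}

The next lemma is a special case of the obstruction theory of \cite{Lo}. We prove it directly.

\begin{lemma}\label{objects}
Let $E\in\cC$ be flat, with $\Ext^2_{\cC}(E,X\otimes_kE)=0$ for all $X\in\mmod(k)$. Then $E$ has a flat lift.
\end{lemma}

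\begin{proof}
Put $R_j=R/I^j$. By induction on $j\ge1$ we construct $B\in\cD$ that is killed by $I^j$, is flat over $R_j$, and has $k\otimes_RB\cong E$. For $j=1$ take $B=E$. Given $B$, its flatness yields an inclusion
$$F:=(I^j/I^{j+1})\otimes_kE\ \subseteq\ (I/I^{j+1})\otimes_{R_j}B=I\otimes_RB=:A.$$
Embed $A$ in an injective $J$ of $\cD$. Then $J_0=\Hom_R(k,J)$ is injective in $\cC$ and contains $F$. Since $J$ is coflat, the sequence
$$0\lra J_0\lra J\lra\Hom_R(I,J)\lra0$$
is exact. Pull it back along the morphism $B\to\Hom_R(I,J)$ adjoint to $A\subseteq J$. We get an extension $0\to J_0\to Y\to B\to0$ with $Y\subseteq J\oplus B$. By construction, $r\in I$ acts on $Y$ by
\begin{equation}\label{action}
(x,b)\longmapsto(r\otimes b,\ rb).
\end{equation}
In particular $I^jY=F$.

Thus $Y/F$ is an extension of $B$ by $J_0/F$ among the objects killed by $I^j$. It splits by Lemma \ref{basic}(3) over $R_j$, since
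$$\Ext^1_{\cC}(E,J_0/F)\cong\Ext^2_{\cC}(E,F)=0.$$
Let $B'\subseteq Y$ be the preimage of a complement of $J_0/F$. Then $Y=B'+J_0$, so $I^jB'=F$ and $B'/I^jB'\cong B$. It follows that $I^{j+1}B'=0$, that $k\otimes_RB'\cong E$, and that $(I/I^{j+1})\otimes_{R_{j+1}}B'=A$. By \eqref{action}, the multiplication $A\to B'$ has the inclusion $A\subseteq J$ as its first component, so it is monic. By Lemma \ref{basic}(2), $B'$ is flat over $R_{j+1}$.
\end{proof}

\subsection{Rigid functors}

A linear category $\fa$ with object set $N\subseteq\Z$ is \emph{directed} if $\fa(m,n)=0$ for $m>n$. Its deformations are directed too, since $I$ is nilpotent. A family $(E_n)_{n\in N}$ in a linear category $\cA$ has an \emph{associated directed category}, given by $\fa(m,n)=\cA(E_m,E_n)$ for $m\le n$. It comes with the functor $n\mapsto E_n$.

\begin{definition}
Let $\fa$ be directed and let $\cC$ be a flat Grothendieck category. A $k$-linear functor $u:\fa\to\cC$ is \emph{rigid} if the objects $u(n)$ are flat and, for all $m\le n$:
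\begin{enumerate}
\item $\fa(m,n)\to\cC(u(m),u(n))$ is bijective;
\item $\Ext^i_{\cC}(u(m),X\otimes_ku(n))=0$ for $i=1,2$ and $X\in\mmod(k)$.
\end{enumerate}
A \emph{lift} of $u$ to a deformation $\cD$ of $\cC$ consists of a deformation $\fb$ of $\fa$, an $R$-linear functor $v:\fb\to\cD$ with flat values, and isomorphisms $k\otimes_Rv(n)\cong u(n)$ natural in $n\in\fb$.
\end{definition}

If $u$ is rigid, then $\fa$ is flat, by Lemma \ref{homs} with $R=k$.

\begin{proposition}\label{rigid}
Let $u:\fa\to\cC$ be rigid and let $\cD$ be a deformation of $\cC$.
\begin{enumerate}
\item Each $u(n)$ has a flat lift $B_n$, unique up to isomorphism. The directed category associated with $(B_n)_n$, with its functor to $\cD$, is a lift of $u$.
\item For any lift $(\fb,v)$, the map $\fb(m,n)\to\cD(v(m),v(n))$ is bijective for $m\le n$. Hence isomorphisms of deformations $f,g:\fb'\to\fb$ with $vf\cong vg$ satisfy $f\cong g$.
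\item For any two lifts $(\fb,v)$ and $(\fb',v')$, there is an isomorphism of deformations $f:\fb\to\fb'$ with $v\cong v'f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Flat lifts exist by Lemma \ref{objects}. Given two, the identity of $u(n)$ lifts to a morphism between them by Lemma \ref{homs}, and this morphism is invertible by Lemma \ref{basic}(1). The last claim is Lemma \ref{homs}.

(2) By Lemma \ref{homs}, this is a map of flat modules that is bijective modulo $I$. So it is bijective. In particular $v$ is faithful, and the components of an isomorphism $vf\cong vg$ come from units of the rings $\fb(n,n)$.

(3) As in (1), choose isomorphisms $\theta_n:v(n)\to v'(n)$ lifting the identity. By (2), the rule $v'(f(b))=\theta_n\,v(b)\,\theta_m^{-1}$ for $b\in\fb(m,n)$ defines the required $f$.
\end{proof}

\section{Tails and abelian deformations}\label{sectails}

We now apply Proposition \ref{rigid} to a $\Z$-generating sequence. What remains to be shown for Theorem \ref{first} is that every lift of a $\Z$-generating functor is again $\Z$-generating.

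\subsection{Quasi-coherent modules}

Let $\fa$ be a directed category with object set $\Z$. (Our object $n$ is called $-n$ in \cite{DL}.) A module $M$ is \emph{bounded} if $M(n)=0$ for $n\ll0$. Let $\cS(\fa)$ be the smallest localizing subcategory of $\Mod(\fa)$ that contains the bounded modules, and let
$$\pi:\Mod(\fa)\lra\Qmod(\fa)=\Mod(\fa)/\cS(\fa)$$
be the quotient functor.

This agrees with the definition in \cite{DL} by sheaves for the tails topology. That topology is the smallest one in which the tails $\fa(-,n)_{\le r}$ are covers. The modules $\fa(-,n)/\fa(-,n)_{\le r}$ are bounded, and every bounded module is a quotient of a sum of them. So the localizing subcategory of the topology is $\cS(\fa)$.

For a functor $u:\fa\to\cC$ to a Grothendieck category, put $u^*C=\cC(u(-),C)$, and let $u_!:\Mod(\fa)\to\cC$ be the left adjoint of $u^*$. A sequence in $\cC$ is \emph{$\Z$-generating} if its functor $u$ induces an equivalence $\Qmod(\fa)\cong\cC$. By \cite[Chapter III]{Ga}, this means that $u_!$ is exact with kernel $\cS(\fa)$ and that the counit $u_!u^*\to1$ is invertible. In this case we identify $\cC$ with $\Qmod(\fa)$, and $u(n)$ with $\pi\fa(-,n)$.

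The following lemma is known (compare \cite[\S7]{LV} and \cite[\S4]{DL}).

\begin{lemma}\label{qmod}
Let $\fb$ be a deformation of $\fa$. Then $\cS(\fb)\cap\Mod(\fa)=\cS(\fa)$, and $\Qmod(\fb)$ is a deformation of $\Qmod(\fa)$ in which $\pi\fb(-,n)$ is a flat lift of $\pi\fa(-,n)$.
\end{lemma}

\begin{proof}
The intersection is localizing in $\Mod(\fa)$ and contains the bounded modules, so it contains $\cS(\fa)$. Conversely, consider the $\fb$-modules all of whose subquotients killed by $I$ lie in $\cS(\fa)$. This class contains the bounded modules and is closed under subquotients, extensions and directed unions. So it contains $\cS(\fb)$, which proves the equality.

Morphisms $\pi M\to\pi M'$ in a quotient category are computed from subobjects of $M$ and quotients of $M'$. By the equality, $\Qmod(\fa)\to\Qmod(\fb)$ is therefore fully faithful. Since $\pi$ is exact, it commutes with $X\otimes_R-$. Thus an object $\pi M$ killed by $I$ is isomorphic to $\pi(k\otimes_RM)$, so $\Qmod(\fb)_k\cong\Qmod(\fa)$. For the same reason, the generators $\pi\fb(-,n)$ are flat and have the stated reductions. In particular $\Qmod(\fb)$ is flat.
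\end{proof}

\subsection{Lifting the localization}

Let $(E_n)_{n\in\Z}$ be a $\Z$-generating sequence in $\cC$ whose functor $u:\fa\to\cC$ is rigid. Let $\cD$ be a deformation of $\cC$.

\begin{proposition}\label{local}
For every lift $(\fb,v)$ of $u$ to $\cD$, the functor $v_!$ induces an equivalence of deformations $\Qmod(\fb)\to\cD$.
\end{proposition}

\begin{proof}
Put $B_n=v(n)$. For $C\in\cC$ we have $v^*C=u^*C$, and $v_!$ maps $\Mod(\fa)$ into $\cC$. So the adjunction $(v_!,v^*)$ restricts to $(u_!,u^*)$.

We first show that $v_!$ is exact. Let $F_\bullet$ be a resolution of $k$ by finite free $R$-modules. As $\fb$ is flat, $F_\bullet\otimes_R\fb(-,n)$ is a projective resolution of $\fa(-,n)$. Hence
$$L_1v_!(\fa(-,n))=\Tor_1^R(k,B_n)=0.$$
Write an $\fa$-module as $M=P/M'$, with $P$ a sum of modules $\fa(-,n)$. Then $L_1v_!(M)$ is the kernel of $u_!M'\to u_!P$, which is zero. By d\'evissage, $L_1v_!=0$.

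The Serre subcategories $\ker v_!$ and $\cS(\fb)$ both meet $\Mod(\fa)$ in $\cS(\fa)$. By the $I$-adic filtration they are equal.

It remains to treat the counit. Let $J\in\cD$ be injective, and consider
$$v_!v^*\Hom_R(X,J)\lra\Hom_R(X,J),\qquad X\in\mmod(R).$$
The target is exact in $X$ by (F1). So is the source, because $v_!$ is exact and $v^*\Hom_R(X,J)$ has the values $\cD(X\otimes_RB_n,J)$. For $X\in\mmod(k)$ the map is a counit of $(u_!,u^*)$, hence invertible. By d\'evissage it is invertible for $X=R$. So the counit is invertible on injectives, and hence everywhere, since $v_!v^*$ is left exact.
\end{proof}

In particular, $\cD$ has flat generators. We can therefore compute $k\otimes^L_R-:D^-(\cD)\to D^-(\cC)$ with flat resolutions, and we have the usual adjunction.

\begin{lemma}\label{adj}
For $G\in D^-(\cD)$ and $C\in D(\cC)$, we have
$$D(\cD)(G,C)\cong D(\cC)(k\otimes^L_RG,C).$$
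\end{lemma}

\begin{proof}
Take $C$ homotopy injective over $\cC$. The quasi-isomorphisms $P\to G$ with $P$ a bounded above complex of flat objects are cofinal among all quasi-isomorphisms to $G$. So the left hand side is
$$\colim_P\,K(\cD)(P,C)=\colim_P\,K(\cC)(k\otimes_RP,C).$$
The functor $k\otimes_R-$ preserves quasi-isomorphisms between such complexes. Hence the last system is constant, with value the right hand side.
\end{proof}

\subsection{The first equivalence}

\begin{theorem}\label{first}
Let $(E_n)_{n\in\Z}$ be a $\Z$-generating sequence of flat objects in a Grothendieck category $\cC$, with directed category $\fa$. Suppose that
$$\Ext^i_{\cC}(E_m,X\otimes_kE_n)=0\qquad(i=1,2;\ m\le n;\ X\in\mmod(k)).$$
Then $\Qmod:\Dl(\fa)\to\Da(\cC)$ is an equivalence of deformation functors. In every deformation $\cD$, the $E_n$ have unique flat lifts $B_n$. These satisfy the same hypotheses over $R$, and their directed category is the deformation of $\fa$ corresponding to $\cD$.
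\end{theorem}

\begin{proof}
The functor $u:\fa\to\cC$ is rigid. Lemma \ref{qmod}, applied to surjections $R'\to R$, shows that $\Qmod$ commutes with change of base ring. So we may keep $R$ fixed.

Essential surjectivity follows from Propositions \ref{rigid}(1) and \ref{local}. So do the claims on the $B_n$, except for the $\Ext$-vanishing over $R$, which follows from Lemma \ref{adj} by d\'evissage.

For each deformation $\fb$, Lemma \ref{qmod} provides a lift $v_{\fb}:n\mapsto\pi\fb(-,n)$ of $u$ to $\Qmod(\fb)$. For $f:\fb\to\fb'$ we have $\Qmod(f)v_{\fb}\cong v_{\fb'}f$. Hence $\Qmod$ is faithful by Proposition \ref{rigid}(2).

Finally, let $\Phi:\Qmod(\fb)\to\Qmod(\fb')$ be an equivalence of deformations. Proposition \ref{rigid}(3), applied to the lifts $\Phi v_{\fb}$ and $v_{\fb'}$, gives $f$ with $\Phi v_{\fb}\cong\Qmod(f)v_{\fb}$. The functors $\Phi\pi$ and $\Qmod(f)\pi$ preserve colimits and agree on $\fb$, so they are isomorphic. Composing with the right adjoint of $\pi$ gives $\Phi\cong\Qmod(f)$.
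\end{proof}

\section{Helices and their threads}\label{sechelix}

In this section Proposition \ref{rigid} is applied to module categories. We first give a criterion for restriction to a subcategory to preserve the deformations, and we verify it twice for a geometric helix. After that we show that the flat lifts form a helix, and we collect the results in Theorem \ref{main}.

\subsection{A criterion for restriction}

Let $\fa$ be a flat directed category with object set $N$. For $W\subseteq N$, let $\fa_W$ be the full subcategory on $W$, and put
$$y_{\fa}:\fa\lra\Mod(\fa_W):\ n\longmapsto\fa(-,n)|_W.$$
For any deformation $\fb$ of $\fa$, the corresponding functor $y_{\fb}:\fb\to\Mod(\fb_W)$ is a lift of $y_{\fa}$.

\begin{proposition}\label{restrict}
If $y_{\fa}$ is rigid, then restriction $\Dl(\fa)\to\Dl(\fa_W)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\fe$ be a deformation of $\fa_W$, and let $(\fb,v)$ be a lift of $y_{\fa}$ to $\Mod(\fe)$. Then $v|_W$ and the Yoneda embedding of $\fe$ are two lifts of the rigid functor $y_{\fa}|_W$. By Proposition \ref{rigid}(3), $\fb_W\cong\fe$. So restriction is essentially surjective.

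Let $h:\fb_W\to\fb'_W$ be an isomorphism of deformations. Then $y_{\fb}$ and $h^*y_{\fb'}$ are two lifts of $y_{\fa}$ to $\Mod(\fb_W)$. So there is an $f:\fb\to\fb'$ with isomorphisms $\fb(w,n)\cong\fb'(hw,fn)$ natural in $w\in\fb_W$ and $n\in\fb$. For $n\in\fb_W$ the left hand side is also naturally isomorphic to $\fb'(hw,hn)$. By Yoneda's lemma $f_W\cong h$. So restriction is full.

Let $f$ be an automorphism of $\fb$ with $f_W\cong1$. The natural isomorphisms $\fb(w,n)\cong\fb(fw,fn)\cong\fb(w,fn)$ give $y_{\fb}\cong y_{\fb}f$. By Proposition \ref{rigid}(2), $f\cong1$. So restriction is faithful.
\end{proof}

Let $T=\{p,\dots,q\}\subseteq N$ be an interval of integers. For a family $(E_n)_{n\in N}$, we write $\add(E_T)$ for the summands of finite sums of objects $E_t$ with $t\in T$. The next lemma is stated for any abelian category, because we will also use it in $\cC\op$.

\begin{lemma}\label{half}
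Let $(E_n)_{n\in N}$ be a family in a $k$-linear abelian category $\cA$ whose directed category $\fa$ is flat. Suppose that:
\begin{enumerate}
\item[(a)] $\Ext^i_{\cA}(E_m,E_n)=0$ for $i>0$ and $m\le n$;
\item[(b)] $\Ext^i_{\cA}(E_m,E_n)=0$ for $i\ge0$ and $m>n$, if $m,n\in T$;
\item[(c)] for $m>q$ there is an exact sequence $0\to P_r\to\dots\to P_0\to E_m\to0$ with all $P_j\in\add(E_T)$.
\end{enumerate}
Then $y_{\fa}$ is rigid for $W=\{n\in N\mid n\le q\}$.
\end{lemma}

\begin{proof}
Write $y=y_{\fa}$. Its values are flat because $\fa$ is flat. Let $m\le n$. If $m\in W$, then $y(m)$ is representable and both conditions for rigidity follow from Yoneda's lemma.

Suppose $m>q$, and take the sequence in (c). By (a) and (b), all its terms, including $E_m$, are acyclic for $\cA(E_w,-)$ with $w\in W$, and for $\cA(-,E_n)$. Since the sequence is finite, it stays exact under each of these functors.

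By (b), $\cA(E_w,E_t)=\fa(w,t)$ for all $w\in W$ and $t\in T$. So the modules $M_j:w\mapsto\cA(E_w,P_j)$ form a projective resolution of $y(m)$. By Yoneda's lemma,
$$\Hom_{\fa_W}(M_\bullet,X\otimes_ky(n))=X\otimes_k\cA(P_\bullet,E_n)\qquad(X\in\mmod(k)).$$
On the other hand,
$$0\lra\fa(m,n)\lra\cA(P_0,E_n)\lra\dots\lra\cA(P_r,E_n)\lra0$$
is a finite exact sequence of flat modules, so it stays exact under $X\otimes_k-$. Hence $\Ext^i_{\fa_W}(y(m),X\otimes_ky(n))$ is zero for $i>0$, and it is $X\otimes_k\fa(m,n)$ for $i=0$.
\end{proof}

\subsection{Geometric helices}

Let $\cC$ be a $k$-linear Grothendieck category. For $E,C\in D(\cC)$ with $E$ compact, the canonical map
\begin{equation}\label{proj}
V\otimes^L_k\RHom(E,C)\lra\RHom(E,V\otimes^L_kC)
\end{equation}
is invertible for every complex of $k$-modules $V$. Indeed, both sides are triangulated and preserve coproducts in $V$, and they agree for $V=k$.

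We use the definitions of \cite{BS, DL}. A sequence of objects $E_i$ is \emph{exceptional} if $\RHom(E_i,E_i)\cong k$ and $\RHom(E_j,E_i)=0$ for $j>i$. The \emph{mutation} $L_E(C)$ is the cone of $\RHom(E,C)\otimes^L_kE\to C$. A sequence $(E_n)_{n\in\Z}$ in $D^b(\cC)$ is an \emph{$(l,d)$-helix} if:
\begin{enumerate}
\item[(H1)] any $l$ consecutive members, called a \emph{thread}, form an exceptional sequence of compact generators of $D(\cC)$;
\item[(H2)] $L_{E_{n-l+1}}\cdots L_{E_{n-1}}(E_n)\cong E_{n-l}[d-1]$ for all $n$.
\end{enumerate}
The helix is \emph{geometric} if $\RHom(E_m,E_n)$ is concentrated in degree $0$ for $m\le n$.

We need two standard facts. If a set of compact objects generates $D(\cC)$, then the localizing subcategory it generates is $D(\cC)$, and the thick subcategory it generates consists of all compact objects \cite[Theorem 2.1]{Ne}. Idempotents split in the homotopy category of bounded complexes of finitely generated projective modules over a ring \cite[Proposition 3.4]{BN}.

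\begin{lemma}\label{resolve}
Let $(E_n)_{n\in\Z}$ be a geometric helix of flat objects of $\cC$, and let $T=\{p,\dots,q\}$ index a thread.
\begin{enumerate}
\item We have $\Ext^i_{\cC}(E_m,X\otimes_kE_n)=0$ for $i>0$, $m\le n$ and $X\in\mmod(k)$. The directed category $\fa$ of the helix is flat.
\item The object $E_m$ has a finite left resolution by objects of $\add(E_T)$ if $m>q$, and a finite right resolution by such objects if $m<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{proj}, $\RHom(E_m,X\otimes_kE_n)\cong X\otimes^L_k\fa(m,n)$. The right hand side has no cohomology in positive degrees, and the left hand side has none in negative degrees.

(2) There are no higher $\Ext$-groups between objects of $\add(E_T)$. By induction on the length of complexes, the functor $K^b(\add(E_T))\to D(\cC)$ is therefore fully faithful. Idempotents split in its source, so its essential image is thick and contains every compact object. Thus $E_m$ is isomorphic to a bounded complex $P^\bullet$ over $\add(E_T)$.

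Let $m>q$, and suppose the top degree $b$ of $P^\bullet$ is positive. The inclusion $P^b[-b]\to P^\bullet$ lies in $\Ext^b_{\cC}(P^b,E_m)=0$, so it is null-homotopic. Hence $P^{b-1}\to P^b$ has a section, and we can cancel $P^b$. Repeating this, we obtain a complex in degrees $\le0$, which is a left resolution.

For $m<p$, suppose the bottom degree $a$ is negative. The projection $P^\bullet\to P^a[-a]$ lies in $\Ext^{-a}_{\cC}(E_m,P^a)=0$, and we cancel $P^a$ in the same way.
\end{proof}

\begin{proposition}\label{second}
In the situation of Lemma \ref{resolve}, restriction $\Dl(\fa)\to\Dl(\fa_N)$ is an equivalence for every set $N$ with $T\subseteq N\subseteq\Z$.
\end{proposition}

\begin{proof}
Put $W=\{n\in N\mid n\le q\}$ and consider
$$\Dl(\fa_N)\lra\Dl(\fa_W)\lra\Dl(\fa_T).$$
The first functor is an equivalence by Lemma \ref{half} and Proposition \ref{restrict}. For the second, apply the same two results in $\cC\op$ to the family $(E_n)_{n\in W}$ with the order reversed. Its directed category is $\fa_W\op$, the right resolutions of Lemma \ref{resolve} give condition (c), and the initial segment ending with the thread is now $T$ itself. Passing to opposite categories does not change the groupoid of deformations.

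So the composite is an equivalence for every $N$, including $N=\Z$. The claim follows by two out of three.
\end{proof}

\begin{remark}
This proof uses (H1) for a single thread only. It uses neither (H2) nor $\Z$-generation.
\end{remark}

\subsection{The lifted helix}

We replace (H2) by a condition on $\RHom$. Over a field, this is the familiar description of helices by Serre duality (see \cite{BS}).

\begin{lemma}\label{serre}
Given \emph{(H1)}, condition \emph{(H2)} holds if and only if $\RHom(E_n,E_{n-l})\cong k[1-d]$ for all $n$.
\end{lemma}

\begin{proof}
Let $c:E_n\to L$ be the canonical map to the iterated mutation in (H2). By \eqref{proj} and exceptionality, mutation through $E_j$ kills $\RHom(E_j,-)$ and does not change $\RHom(E_{j'},-)$ for $j<j'\le n$. Hence $\RHom(E_j,L)=0$ for $n-l<j<n$, and $\RHom(E_n,L)\cong k$ is generated by $c$. So (H2) implies the stated condition.

Conversely, let $g:E_n\to E_{n-l}[d-1]$ be a generator. The cone of $c$ is an iterated extension of objects $V\otimes_k^LE_j$ with $n-l<j<n$, and $\RHom(E_j,E_{n-l})=0$ for these $j$. So $g=g'c$ for some $g':L\to E_{n-l}[d-1]$. The map $\RHom(E_j,g')$ is invertible for $n-l<j<n$, since both sides vanish. It is invertible for $j=n$, since it sends $c$ to $g$. These $E_j$ generate $D(\cC)$, so $g'$ is invertible.
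\end{proof}

Now let $(E_n)_{n\in\Z}$ be a $\Z$-generating geometric $(l,d)$-helix of flat objects of $\cC$, and let $\cD$ be a deformation of $\cC$. By Lemma \ref{resolve}(1), Theorem \ref{first} applies, so we have flat lifts $B_n$ that generate $\cD$. In the next proof, compactness and generation are obtained by filtering, as in \cite[\S5]{DL}.

\begin{proposition}\label{helix}
The $B_n$ form a geometric $(l,d)$-helix in $D(\cD)$. Every $G\in D^-(\cD)$ with $k\otimes^L_RG\cong E_n$ is isomorphic to $B_n$.
\end{proposition}

\begin{proof}
The $I$-adic filtration of a complex over $\cD$ is finite, commutes with coproducts, and has complexes over $\cC$ as its factors. On complexes over $\cC$ we have $\RHom_{\cD}(B_n,-)\cong\RHom_{\cC}(E_n,-)$ by Lemma \ref{adj}. So $B_n$ is compact.

Let $T$ index a thread. The localizing subcategory generated by the $B_t$ with $t\in T$ contains $E_t\cong F_\bullet\otimes_RB_t$, where $F_\bullet$ is a resolution of $k$ by finite free $R$-modules. Hence it contains every complex over $\cC$ and, by the filtration, all of $D(\cD)$.

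Next suppose that $\RHom_{\cC}(E_m,E_n)\cong V[-s]$ with $V$ flat, and put $H^i(X)=\Ext^i_{\cD}(B_m,X\otimes_RB_n)$. By Lemma \ref{adj} and \eqref{proj}, on $\mmod(k)$ we have $H^s(X)=X\otimes_kV$ and $H^i=0$ for $i\ne s$. By d\'evissage and Lemma \ref{delta},
$$\RHom_{\cD}(B_m,B_n)\cong V'[-s],\qquad V'\text{ flat},\qquad k\otimes_RV'\cong V.$$
By Lemma \ref{basic}(1), $V=0$ forces $V'=0$, and $V\cong k$ forces $V'\cong R$. Thus exceptionality of the threads, geometricity and the condition of Lemma \ref{serre} all pass from the $E_n$ to the $B_n$. This proves the first claim.

For the second, the functor $X\mapsto D(\cD)(G,X\otimes_RB_n[1])$ vanishes on $\mmod(k)$ by Lemmas \ref{adj} and \ref{resolve}(1). By d\'evissage it vanishes at $X=I$. So the morphism $G\to E_n$ adjoint to the given isomorphism lifts to $G\to B_n$. The cone $Z$ of this lift has $k\otimes^L_RZ=0$. By Lemma \ref{adj} and the filtration, $Z$ has no nonzero morphism to any complex. Hence $Z=0$.
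\end{proof}

\subsection{The three deformation problems}

\begin{theorem}\label{main}
Let $\cC$ be a $k$-linear Grothendieck category. Let $(E_n)_{n\in\Z}$ be a $\Z$-generating sequence of flat objects that is a geometric $(l,d)$-helix in $D(\cC)$, with directed category $\fa$. Let $N\subseteq\Z$ contain $l$ consecutive integers. Then there are equivalences of deformation functors
$$\Da(\cC)\overset{\lambda}{\lra}\Dl(\fa)\overset{\rho}{\lra}\Dl(\fa_N),$$
described as follows.
\begin{enumerate}
\item In a deformation $\cD$, the unique flat lifts $B_n$ of the $E_n$ form a $\Z$-generating sequence and a geometric $(l,d)$-helix. This is the only helix in $D(\cD)$ with $k\otimes^L_RB_n\cong E_n$. Its directed category is $\lambda(\cD)$, and $\lambda$ is inverse to $\Qmod$.
\item We have $\rho(\fb)=\fb_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{resolve}(1), Theorem \ref{first} applies. Together with Proposition \ref{helix} it gives (1). Restriction commutes with change of base ring, and it is an equivalence by Proposition \ref{second}.
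\end{proof}

\begin{remark}
A thread has $l$ objects, while the statement in \cite{DL} is written with $l+1$ consecutive objects. Theorem \ref{main} covers both choices.
\end{remark}

\end{document}
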